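\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{propintro}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\swapnumbers
\theoremstyle{definition}
\newtheorem{setup}[thm]{Notation and hypotheses}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hombir}{\operatorname{Hom}_{\mathrm{bir}}(\PP^1,X)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\marque}{\refstepcounter{thm}\noindent\textbf{\thethm. }}

\begin{document}

\title[Chern classes of uniruled varieties]
{A short proof of Druel's theorem on Chern classes of uniruled varieties}
\author{Claude}
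\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold. Geometric assumptions on $X$ often
bound $c_2(X)$ from below in terms of $c_1(X)^2$. If $X$ is K\"ahler--Einstein,
the Miyaoka--Yau inequality is such a bound.

If $X$ is uniruled, Druel \cite{Dr06} found two bounds which hold on the locus
swept out by the minimal rational curves through a general point $x$. He reduces
them to the effectivity of adjoint divisors on the scheme $V_x$ of these curves.
The reduction is a Grothendieck--Riemann--Roch computation, whose outcome has
since been extended to stable maps \cite{dJS06} and to higher Chern characters
\cite{AC12}. Effectivity then comes from Kebekus's theorems on the tangent map
\cite{Ke02} and from Fujita's adjunction theorem \cite{Fu87}. The exceptional
case needs, in addition, a semicontinuity argument on the universal family, the
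Kobayashi--Ochiai criterion \cite{KO73} and Araujo's structure theorem
\cite[Theorem 3.1]{Ar06}.

\medskip

We give a proof which keeps the reduction to $V_x$ and uses none of these
theorems. The Chern classes are read off a two-term resolution. A Wronskian
takes the place of the results of Kebekus, Fujita and Kobayashi--Ochiai. The
exceptional fibration is obtained by deforming a single morphism from a
projective space to $X$. Beyond the basic theory of schemes of morphisms, the
tools are the Nakai--Moishezon criterion, Kodaira vanishing, the two leading
terms of Riemann--Roch for a line bundle, and Zariski's main theorem.

\section{Statement of results}

\begin{setup}\label{setup}
Let $X$ be a connected uniruled complex projective manifold of dimension $n$,
and $\hombir$ the scheme of morphisms $\PP^1\to X$ which are birational onto
their image. Let $H$ be an irreducible component of this scheme whose curves
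cover a dense subset of $X$. Write $H_x$ for the subscheme of $H$ defined by
$f(0)=x$, and $G_0$ for the group of automorphisms of $\PP^1$ fixing $0$. The
quotients $V_x=H_x/G_0$ and $U_x=(\PP^1\times H_x)/G_0$ come with a projection
and an evaluation map
\[
\begin{CD}
U_x @>{\iota_x}>> X\\
@V{\pi_x}VV\\
V_x
\end{CD}
\]
We assume that $H$ is \emph{minimal}: $V_x$ is proper for general $x$. Put
$\ell=\deg f^*T_X\ge2$ for $f\in H$, and
\[
\Delta_1=c_2(X)-\frac{\ell-1}{2\ell}\,c_1(X)^2,\qquad
\Delta_2=c_2(X)-\Bigl(\frac{\ell-1}{2\ell}+\frac1{\ell^2}\Bigr)c_1(X)^2 .
\]

We say that $H$ \emph{comes from lines} if there are a finite surjective
morphism of varieties $\nu:\widehat X\to X$ and a rational map
$\varphi:\widehat X\dashrightarrow Z$ with general fibres $\PP^{\ell-1}$, such
that the curves of $H$ are the images of the lines in these fibres. Precisely,
for general $y\in X$, the members of $H_y$ are exactly the maps $\nu\circ c$,
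where $c$ parametrizes such a line and $\nu(c(0))=y$.
\end{setup}

The following three statements are those of \cite{Dr06}. The second is the main
one.

\begin{thmintro}[see Theorem \ref{first}]
For general $x\in X$ and every irreducible component $U$ of $U_x$, the class
$\iota_{x*}[U]\cdot\Delta_1\in\A_{\ell-3}(X)\otimes\QQ$ is effective.
\end{thmintro}

\begin{thmintro}[see Theorem \ref{main}]
Unless $H$ comes from lines, the class
$\iota_{x*}[U]\cdot\Delta_2\in\A_{\ell-3}(X)\otimes\QQ$ is effective for general
$x\in X$ and every irreducible component $U$ of $U_x$.
\end{thmintro}

\begin{propintro}[see Proposition \ref{equality}]
The class $\iota_{x*}[U_x]\cdot\Delta_1$ vanishes for general $x\in X$ if and
only if $H$ comes from lines.
\end{propintro}

\begin{rem}
The constants are sharp. For the families of lines, $\Delta_1$ vanishes on
$\PP^{\ell-1}$ and $\Delta_2$ vanishes on a smooth quadric of dimension $\ell$.
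\end{rem}

\section{Polarization and canonical class of the scheme $V_x$}

\marque\label{facts}
We recall the standard facts on schemes of morphisms that we use.
\begin{enumerate}
\item[(i)] If $Y$ is a projective manifold, the tangent space to $\Hom(Y,X)$ at
$g$ is $\HH^0(g^*T_X)$, and $g$ is a smooth point if $\HH^1(g^*T_X)=0$. If the
image of a point of $Y$ is prescribed, the same holds after twisting $g^*T_X$ by
the ideal of that point (see \cite[II.1.7]{Ko96}).
\item[(ii)] For general $x$, every $f\in H_x$ is \emph{free}, that is, $f^*T_X$
is globally generated (see \cite[II.3.10--11]{Ko96}; note that $H$ is of finite
type). Then $H_x$ is smooth of pure dimension $\ell$, by (i).
\item[(iii)] For such $x$, the map $H_x\to V_x$ is a principal $G_0$-bundle, and
$\pi_x$ is the associated $\PP^1$-bundle (see \cite[Lemma 9]{Mo79}).
\end{enumerate}

\medskip

\marque\label{notation}
Fix a general point $x$ and a component $V$ of $V_x$. It is smooth and proper of
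dimension
\[
m=\ell-2 .
\]
Let $\rho:H'\to V$, $\pi:U\to V$ and $\iota:U\to X$ be the corresponding
components and morphisms. The point $0\in\PP^1$ gives a section
$\sigma\subset U$ with $\iota(\sigma)=x$, which we identify with $V$. We use the
same letter for a line bundle and its divisor class, and put
\[
L=\OO_U(-\sigma)|_\sigma=(T_\pi|_\sigma)^{-1},\qquad h=\sigma+\pi^*L .
\]
Thus $h$ has degree $1$ on the fibres of $\pi$ and is trivial on $\sigma$.
Restriction to $\sigma$ gives an exact sequence
\begin{equation}\label{ext}
0\to L\to\pi_*\OO_U(h)\to\OO_V\to0 .
\end{equation}

Let $F$ be a vector bundle on $U$ which restricts to $\OO(k)^{\oplus r}$ on every
fibre. By cohomology and base change, $F(-kh)$ is pulled back from $V$.
Restricting to $\sigma$, we find
\begin{equation}\label{rigid}
F\simeq\pi^*(F|_\sigma)\otimes\OO_U(kh).
\end{equation}
In particular $T_\pi(-\sigma)\simeq\OO_U(h)$. Likewise, if $\Theta$ is a fixed
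very ample class on $X$, then $\iota^*\Theta=ah$ for some integer $a>0$.

The first lemma is a form of Mori's bend-and-break.

\begin{lem}\label{ample}
The morphism $\iota$ has finite fibres on $U\setminus\sigma$, and $L$ is ample.
\end{lem}

\begin{proof}
Since $h\cdot\sigma=0$, we have $h^{k+1}=h\cdot\pi^*L^k$. Hence, for every closed
subvariety $W\subset V$ of dimension $k$,
\[
a^{k+1}\,L^k\cdot W=\Theta^{k+1}\cdot\iota_*[\pi^{-1}W].
\]
This number is positive as soon as $\iota$ is generically finite on $\pi^{-1}W$.
That is the case if $W$ is a curve: a given curve of $X$ is the image of only
finitely many fibres of $\pi$, at most one for each point of its normalization
above $x$.

Now let $C\not\subset\sigma$ be an irreducible curve in $U$. Both terms of
$h\cdot C=\sigma\cdot C+L\cdot\pi_*C$ are nonnegative. The first is positive if
$C$ is a fibre, and the second is positive otherwise. So $\iota$ does not
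contract $C$, which is the first assertion. It follows that $L^k\cdot W>0$ for
all $W$, and $L$ is ample by the Nakai--Moishezon criterion.
\end{proof}

The differential of $\iota$ along the fibres, restricted to $\sigma$, is a map
$L^{-1}\to T_xX\otimes\OO_V$. Each linear form on $T_xX$ therefore gives a
section of $L$. This section vanishes at $\rho(f)$ exactly when the form kills
$f'(0)$.

\begin{lem}\label{sections}
Some $m+1$ of these sections, $s_0,\dots,s_m$, define a dominant rational map
$V\dashrightarrow\PP^m$.
\end{lem}

\begin{proof}
Compare the maps $f\mapsto f(\infty)\in X$ and $f\mapsto f'(0)\in T_xX$ on $H'$.
A tangent vector to $H'$ at $f$ is a section $v$ of $f^*T_X$ with $v(0)=0$, and
the two differentials send it to $v(\infty)$ and $v'(0)$. Both kernels are
isomorphic to $\HH^0(f^*T_X\otimes\OO(-2))$. By generic smoothness, the two
images have the same dimension. The first image is $\iota(U\setminus\sigma)$,
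of dimension $m+1$ by Lemma \ref{ample}. So the directions of the vectors $f'(0)$
fill a set of dimension at least $m$ in the projective space of $T_xX$, and a
general linear projection maps this set dominantly to $\PP^m$.
\end{proof}

Since the members of $H'$ are free, the sheaf
\[
E=\pi_*\bigl(\iota^*T_X(-\sigma)\bigr)
\]
is a vector bundle of rank $\ell$ whose formation commutes with base change. The
next proof condenses the description of $T_V$ in \cite[\S3]{Dr06}.

\begin{lem}\label{canonical}
We have $c_1(E)=L-K_V$.
\end{lem}

\begin{proof}
Differentiating the evaluation $\PP^1\times H'\to X$ along $H'$ gives a
$G_0$-equivariant map $T_{H'}\to\rho^*E$. It is an isomorphism by
\ref{facts}(i). The Lie algebra of $G_0$ consists of the vector fields $\xi$ on
$\PP^1$ vanishing at $0$, and the tangent space to the orbit of $f$ consists of
the sections $df(\xi)$. So the tangent sequence of the principal bundle $\rho$
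descends to an exact sequence
\[
0\to\pi_*\bigl(T_\pi(-\sigma)\bigr)\to E\to T_V\to0 .
\]
The first term is $\pi_*\OO_U(h)$, whose determinant is $L$ by \eqref{ext}.
\end{proof}

\section{A Chern class computation}

We apply to $\iota^*T_X$ the canonical resolution of a bundle on a projective
bundle (compare \cite[\S8]{Qu73}). Here it has only two terms.

\begin{prop}\label{chern}
In $\A^2(U)\otimes\QQ$ we have
\[
\iota^*\Delta_1=h\cdot\pi^*\bigl(K_V+(m+1)L\bigr),\qquad
\iota^*\Delta_2=h\cdot\pi^*(K_V+mL).
\]
\end{prop}

\begin{proof}
By freeness, $\pi_*\iota^*T_X$ is a vector bundle compatible with base change,
and there is an exact sequence of vector bundles
\[
0\to S\to\pi^*\pi_*\iota^*T_X\to\iota^*T_X\to0 .
\]
On each fibre of $\pi$ the kernel $S$ has $\HH^0=\HH^1=0$, so it is a sum of
copies of $\OO(-1)$. On $\sigma$ the sequence becomes
\[
0\to E\to\pi_*\iota^*T_X\to T_xX\otimes\OO_V\to0 .
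\]
Hence $S\simeq\pi^*E\otimes\OO_U(-h)$ by \eqref{rigid}, and the two sequences give
\[
\iota^*\ch(T_X)=n+(1-e^{-h})\,\pi^*\ch(E).
\]
As $\ch_2=\frac12c_1^2-c_2$, the terms of degrees $1$ and $2$ read
\[
\iota^*c_1(X)=\ell h,\qquad
\iota^*c_2(X)=\frac{\ell(\ell+1)}2\,h^2-h\cdot\pi^*c_1(E).
\]
Thus $\iota^*\Delta_1=\ell h^2-h\cdot\pi^*c_1(E)$ and
$\iota^*\Delta_2=\iota^*\Delta_1-h^2$. It remains to substitute
$h^2=h\cdot\pi^*L$ and $c_1(E)=L-K_V$.
\end{proof}

\marque\label{gamma}
For a divisor class $D$ on $V$, put
\[
\gamma(D)=\iota_*(h\cdot\pi^*D)=\tfrac1a\,\Theta\cdot\iota_*\pi^*D
\in\A_{\ell-3}(X)\otimes\QQ .
\]
If $D$ is a nonzero effective divisor, then $\iota_*\pi^*D$ is a nonzero
effective cycle by Lemma \ref{ample}, so $\gamma(D)$ is effective and of positive
degree. By Proposition \ref{chern} and the projection formula,
\begin{equation}\label{cycles}
\iota_*[U]\cdot\Delta_1=\gamma\bigl(K_V+(m+1)L\bigr),\qquad
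\iota_*[U]\cdot\Delta_2=\gamma(K_V+mL).
\end{equation}

\section{Proof of the results}

The following dichotomy is known in adjunction theory (compare \cite{Fu87}), and
counting the roots of the Hilbert polynomial is a classical device (compare
\cite{KO73}). The sections $s_i$ allow us to finish the argument directly.

\begin{lem}\label{dichotomy}
One of the following holds.
\begin{enumerate}
\item[(a)] The sections $s_0,\dots,s_m$ have no common zero and identify $(V,L)$
with $(\PP^m,\OO(1))$.
\item[(b)] We have $m\ge1$ and $\HH^0(V,K_V+mL)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m=0$, then (a) holds. Suppose that $m\ge1$ and $\HH^0(K_V+mL)=0$. Since $L$
has a nonzero section, $\HH^0(K_V+tL)=0$ for $t=1,\dots,m$. By Kodaira vanishing,
these integers are roots of the polynomial
\[
\chi(K_V+tL)=\frac{L^m}{m!}\,t^m+\frac{K_V\cdot L^{m-1}}{2\,(m-1)!}\,t^{m-1}
+\cdots .
\]
The sum of its roots is therefore $m(m+1)/2$, which means that
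\begin{equation}\label{degree}
\bigl(K_V+(m+1)L\bigr)\cdot L^{m-1}=0 .
\end{equation}

In local coordinates $z_1,\dots,z_m$ and a local trivialization of $L$, form the
Wronskian
\begin{align*}
w&=\det\Bigl(s_i,\frac{\partial s_i}{\partial z_1},\dots,
\frac{\partial s_i}{\partial z_m}\Bigr)_{0\le i\le m}\,
dz_1\wedge\dots\wedge dz_m\\
&=s_0^{m+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_m/s_0).
\end{align*}
The first expression shows that $w$ is regular. The second shows that it is a
global section of $K_V+(m+1)L$, nonzero by Lemma \ref{sections}. As $L$ is ample,
\eqref{degree} implies that $w$ vanishes nowhere. So the $s_i$ have no common
zero, and the morphism $V\to\PP^m$ which they define is \'etale. Since $V$ is
proper and connected and $\PP^m$ is simply connected, it is an isomorphism.
\end{proof}

In the next proof, the construction of $g$ goes back to Mori \cite{Mo79} (see
also \cite[\S2]{AC12}), and the argument for the triviality of $N$ is that of
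\cite[I.3.2.1]{OSS80}. It is known that the fibres of Araujo's fibration are
immersed in $X$ with trivial normal bundle (see \cite[\S2]{Hw08}). We check this
property first, for a single projective space, and deduce the fibration from it.

\begin{lem}\label{lines}
If one component $V$ of $V_x$ is in case \textup{(a)}, then $H$ comes from lines.
\end{lem}

\begin{proof}
\emph{An immersed projective space.}
The sequence \eqref{ext} splits, because $\HH^1(\PP^m,\OO(1))=0$. So
$U=\PP(\OO(1)\oplus\OO)$ is the blow-up $b:U\to P$ of $P=\PP^{m+1}$ at a point
$o$. The exceptional divisor is $\sigma$, and the fibres of $\pi$ become the
lines through $o$. Since $\iota$ is constant on $\sigma$, it factors as
$g\circ b$ for a morphism $g:P\to X$. The $s_i$ have no common zero, so
$f'(0)\neq0$ for all $f\in H'$. In other words, $dg$ is injective at $o$.

Let $\lambda$ be a line through $o$. Then $dg:T_P|_\lambda\to g^*T_X|_\lambda$
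is an injective map of sheaves. Both bundles have degree $\ell$, and the second
is globally generated. So the cokernel is a globally generated sheaf of degree
$0$ on $\PP^1$; such a sheaf has no torsion and is trivial. The lines $\lambda$
cover $P$, so we obtain an exact sequence of vector bundles
\begin{equation}\label{normal}
0\to T_P\to g^*T_X\to N\to0,
\end{equation}
where $b^*N$ is trivial on the fibres of $\pi$. It is also trivial on $\sigma$,
hence trivial by \eqref{rigid}. Thus $N=b_*b^*N$ is trivial.

\smallskip

\emph{The fibration.}
We have $\HH^1(T_P)=\HH^1(\OO_P)=0$. By \eqref{normal}, $\HH^1(g^*T_X)=0$ and
$\HH^0(g^*T_X)\to\HH^0(N)$ is surjective. So $\Hom(P,X)$ is smooth at $g$, and it
contains a smooth irreducible locally closed subvariety $Z\ni g$ such that
$T_gZ\to\HH^0(N)$ is bijective. Consider the evaluation map
\[
\nu:P\times Z\to X .
\]
Its differential at $(p,g)$ is $(u,v)\mapsto dg(u)+v(p)$, which is bijective for
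every $p$ because $N$ is trivial. As $P$ is proper, we may shrink $Z$ around $g$
so that $\nu$ is \'etale. By Zariski's main theorem, $P\times Z$ is an open subset
of a variety $\widehat X$ to which $\nu$ extends as a finite morphism. Let
$\varphi:\widehat X\dashrightarrow Z$ be the second projection.

\smallskip

\emph{The curves.}
Let $M$ be the variety of maps $c:\PP^1\to P\times Z$ which parametrize a line
in some $P\times\{z\}$. It is smooth and irreducible, with tangent space
$\HH^0(c^*T_{P\times Z})$ at $c$. The map $\nu\circ c$ is unramified, hence
birational onto its image by the Hurwitz formula. It is free, since
$(\nu\circ c)^*T_X\simeq c^*T_{P\times Z}$. By this isomorphism and
\ref{facts}(i), the morphism $M\to\hombir$ given by $c\mapsto\nu\circ c$ is
\'etale. Its image $H^\circ$ is open, irreducible and contains $H'$, so it is a
dense open subset of $H$.

Let $y\in X$ be general. Since $\dim(H\setminus H^\circ)<\dim H=n+\ell$, we have
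$\dim(H_y\setminus H^\circ)<\ell$. So the $G_0$-stable set $H_y\cap H^\circ$ has
dense image in $V_y$. This image is also closed: it is the union, over the
finitely many points $q\in P\times Z$ above $y$, of the images of the projective
spaces of lines through $q$. Hence $H_y\subset H^\circ$, and $H$ comes from lines.
\end{proof}

\begin{thm}\label{first}
Assume \ref{setup}. For general $x\in X$ and every irreducible component $U$ of
$U_x$, the class $\iota_{x*}[U]\cdot\Delta_1\in\A_{\ell-3}(X)\otimes\QQ$ is
effective.
\end{thm}

\begin{proof}
In case (a) of Lemma \ref{dichotomy}, the class $K_V+(m+1)L$ is zero. In case
(b) it is represented by a nonzero effective divisor, namely a member of
$|K_V+mL|$ plus the divisor of $s_0$. By \ref{gamma}, the class
$\iota_*[U]\cdot\Delta_1$ is zero in case (a), and effective of positive degree
in case (b).
\end{proof}

\begin{thm}\label{main}
Assume \ref{setup}. Unless $H$ comes from lines, the class
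$\iota_{x*}[U]\cdot\Delta_2\in\A_{\ell-3}(X)\otimes\QQ$ is effective for general
$x\in X$ and every irreducible component $U$ of $U_x$.
\end{thm}

\begin{proof}
If $H$ does not come from lines, Lemma \ref{lines} rules out case (a). So
$K_V+mL$ is effective, and we conclude by \eqref{cycles}.
\end{proof}

\begin{prop}\label{equality}
Assume \ref{setup}. The class
$\iota_{x*}[U_x]\cdot\Delta_1\in\A_{\ell-3}(X)\otimes\QQ$ vanishes for general
$x\in X$ if and only if $H$ comes from lines.
\end{prop}

\begin{proof}
If the class vanishes, the proof of Theorem \ref{first} shows that no component
of $V_x$ is in case (b), and Lemma \ref{lines} applies.

Conversely, suppose that $H$ comes from lines. For general $x$, the morphism
$\nu$ is \'etale at each point $q\in\nu^{-1}(x)$. The lines through $q$ in its
fibre give a morphism $j_q:\PP^m\to V_x$, which is injective because $d\nu_q$
separates their tangent directions. The images of the $j_q$ cover $V_x$. So each
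component $V$ is the image of some $j_q$, which is then an isomorphism onto the
smooth variety $V$. It identifies $U$ with the family of lines through a point of
$\PP^{m+1}$, and hence $L$ with $\OO(1)$. Thus $K_V+(m+1)L=0$ for every $V$, and
we conclude by \eqref{cycles}.
\end{proof}

\begin{rem}
If $H$ comes from lines and $\ell\ge3$, the last argument gives
$\iota_*[U]\cdot\Delta_2=-\gamma(L)$, which has negative degree. The exception
in Theorem \ref{main} is therefore necessary.
\end{rem}

\end{document}
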